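# A proof from the definitions of the Kufleitner–Weil theorem on bands and DA

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a pseudovariety of bands Y, let Y↑ be the largest subpseudovariety of DA whose bands are exactly those of Y. Kufleitner and Weil proved that, along the band hierarchy, the operator ↑ turns Mal'cev products with LZ and RZ into Mal'cev products with K and D. We give a short proof from the definitions. The idea is that both products are determined by the transformation semigroups in them that contain all constant maps. The proof uses no identities for the higher levels of either hierarchy, and nothing about the lattice of band varieties.

## 1. Introduction

### Definitions

Semigroups are finite and nonempty, and transformations act on the right. A *pseudovariety* is a class of semigroups closed under subsemigroups, quotients and finite direct products. The pseudovariety ⟨T⟩ generated by T consists of the quotients of subsemigroups of the powers Tⁿ. The idempotent power of x is written $x^\omega$.

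- B is the pseudovariety of bands (x² = x), and SL is that of commutative bands.
- K consists of the semigroups in which es = e for every idempotent e and every s. We put LZ = K ∩ B. The left–right duals of K and LZ are D and RZ.
- DA is defined by $(xy)^\omega x(xy)^\omega=(xy)^\omega$.

Equivalently, S ∈ DA if and only if every regular element of S is idempotent:

$$rzr=r\ \Longrightarrow\ r^2=r. \tag{1}$$

Indeed, if rzr = r, the identity with x = r and y = z gives rrz = rz, and right multiplication by r gives r² = r. Conversely, if $e=(xy)^k$ is idempotent, put r = ex and $z=y(xy)^{k-1}$. Then rz = e and rzr = r, so (1) gives exe = rrz = rz = e.

An onto morphism β: P → N is a *U-morphism* if the inverse image of each idempotent lies in the pseudovariety U. The *Mal'cev product* U ⓜ W is the pseudovariety consisting of the quotients of those P that have a U-morphism onto a member of W. In particular, β is a K-morphism exactly when

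$$e^2=e,\quad \beta(s)=\beta(e)\ \Longrightarrow\ es=e. \tag{2}$$

The band hierarchy is defined by

$$\mathrm{BR}_1=\mathrm{BL}_1=\mathrm{SL},\qquad \mathrm{BR}_{m+1}=\mathrm{LZ}\ ⓜ\ \mathrm{BL}_m,\qquad \mathrm{BL}_{m+1}=\mathrm{RZ}\ ⓜ\ \mathrm{BR}_m .$$

For a pseudovariety Y ⊆ B, the largest pseudovariety W ⊆ DA with W ∩ B = Y is denoted Y↑.

**Theorem A** (Kufleitner and Weil [6, Theorem 3.1]). *For every m ≥ 1,*

$$\mathrm{BR}_{m+1}^\uparrow=\mathrm K\ ⓜ\ \mathrm{BL}_m^\uparrow\qquad\text{and}\qquad \mathrm{BL}_{m+1}^\uparrow=\mathrm D\ ⓜ\ \mathrm{BR}_m^\uparrow .$$

### Previous work

Trotter and Weil [10], and independently Reilly and Zhang [8], proved that V ↦ V ∩ B is a complete lattice morphism on the subpseudovarieties of DA. Hence Y↑ always exists.

The proof of Theorem A in [6] is a short calculation that rests on several substantial results:

1. the recursively defined identities of Gerhard and Petrich [2] for BRₘ and BLₘ;
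2. the theorem of Trotter and Weil [10] that a recursive substitution of ω-terms turns these into pseudo-identities defining BRₘ↑ and BLₘ↑ within DA;
3. the Krohn–Rhodes–Tilson description [3] of the largest congruence whose quotient map is a K-morphism;
4. for m = 1, classical results on $\mathcal R$-, $\mathcal L$- and $\mathcal J$-trivial semigroups.

Other identities for the iterated products with K and D appear in Kufleitner and Lauser [4] and in Kufleitner and Wächter [5]. Both papers define the hierarchy by Mal'cev products and cite Kufleitner and Weil for the link with bands. I know of no proof of Theorem A in the literature that is simpler than the original.

### What is new

We prove Theorem A without using results 1–4 and without assuming that Y↑ exists.

Call a pseudovariety W ⊆ DA the *ceiling* of a pseudovariety Y ⊆ B if, for every pseudovariety V ⊆ DA,

$$\mathrm V\subseteq \mathrm W\iff \mathrm V\cap \mathrm B\subseteq \mathrm Y. \tag{3}$$

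Taking V = W and V = Y shows that W ∩ B = Y. So if W is the ceiling of Y, then Y↑ exists and equals W.

**Theorem B.**

(a) *SL has a ceiling.*

(b) *If SL ⊆ Y ⊆ B and Y has ceiling W, then LZ ⓜ Y has ceiling K ⓜ W, and RZ ⓜ Y has ceiling D ⓜ W.*

Theorem A follows at once by induction on m.

The new step is the chain of three equivalences in Section 3. It uses three elementary lemmas, which are proved in full and whose ideas are classical. Lemma 1 is a standard property of DA (see [9]). The representation in Lemma 2 is the one underlying the congruence of [3]. Lemma 3 combines a lemma of D. Allen with facts from Eilenberg's book [1]. I learned this combination from Lee, Rhodes and Steinberg [7, §2], who use it to study join irreducibility. They also relate it to Mal'cev products of band pseudovarieties [7, §4].

## 2. Three lemmas

**Lemma 1.** *Let S ∈ DA, let e ∈ S be idempotent, and put Sₑ = {s ∈ S : ese = e}. Then st ∈ Sₑ if and only if s, t ∈ Sₑ.*

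*Proof.* Suppose este = e. Then es·t·es = es and te·s·te = te, so es and te are idempotent by (1). Hence ese = es·es·te = es·te = e and ete = es·te·te = es·te = e.

Conversely, suppose ese = ete = e, and put g = tes. Then geg = t(ese)tes = t(ete)s = g, so g² = g by (1). Hence este = (ete)st(ese) = eg²e = ege = (ete)se = e. ∎

Call a semigroup *closed* if it is isomorphic to a semigroup of maps on a finite nonempty set that contains all the constant maps.

**Lemma 2.** *Let V ⊆ DA and W ⊇ SL be pseudovarieties. Then V ⊆ K ⓜ W if and only if every closed member of V lies in W. If V ⊆ B, the same holds with LZ in place of K.*

*Proof.* (⇒) Since LZ ⊆ K, it suffices to show that a closed semigroup T ∈ K ⓜ W, acting on a set Q, lies in W. Take an onto morphism α: P → T and a K-morphism β: P → N with N ∈ W. Let P act on Q through α.

Suppose β(u) = β(v), and let q ∈ Q. Choose c ∈ P acting as the constant q, and choose k ≥ 1 with $(cu)^k$ idempotent. By (2),

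$$(cu)^k(cv)^k=(cu)^k .$$

The left side acts as the constant qv and the right side as the constant qu. So qu = qv for all q, that is, α(u) = α(v). Thus T is a quotient of N, and T ∈ W.

(⇐) Let S ∈ V and let e ∈ S be idempotent. By Lemma 1, Sₑ is a subsemigroup containing e. It acts on the set eSₑ by right multiplication. Let Tₑ be the resulting semigroup of maps, so that Tₑ ∈ V. For s, t ∈ Sₑ we have (es)(et) = et, so the element et of Sₑ acts as the constant et. Hence Tₑ is closed, and Tₑ ∈ W.

Let Tₑ⁰ be Tₑ with a new zero adjoined. It is a quotient of the product of Tₑ with the semilattice {0,1}, so it also lies in W. Extend the morphism Sₑ → Tₑ to a map βₑ: S → Tₑ⁰ by sending every element outside Sₑ to 0. By Lemma 1, βₑ is a morphism.

Together, the βₑ give a morphism β from S onto a subsemigroup of ∏ₑ Tₑ⁰, which lies in W. Suppose e is idempotent and β(s) = β(e). Then βₑ(s) = βₑ(e), so s ∈ Sₑ and s acts on the point e as e does. That is, es = e. By (2), β is a K-morphism. If S is a band, then β is an LZ-morphism, because LZ = K ∩ B. ∎

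For a semigroup A, let A¹ be A if A has an identity, and A with an identity adjoined otherwise. The *augmentation* Ā is the semigroup of maps on A¹ consisting of the right multiplications by elements of A and all the constant maps. It is closed and contains a copy of A. Since constant maps are idempotent, **Ā is a band whenever A is a band.**

**Lemma 3.** *If T is closed and A ∈ ⟨T⟩, then Ā ∈ ⟨T⟩.*

*Proof.* If T is closed on a set Q, then Tⁿ, acting coordinatewise, is closed on Qⁿ. After replacing T by a power, we may therefore assume that there is an onto morphism π: U → A, where U is a subsemigroup of T.

Regard U¹ as a subset of the set $Q^Q$ of all maps on Q, the adjoined identity (if any) being the identity map. Extend π to an onto morphism π: U¹ → A¹. If U has an identity, then so does A, and there is nothing to extend.

The power $T^Q$ is closed on $Q^Q$, and its diagonal element (u, …, u) acts as f ↦ fu. So $T^Q$ has a subsemigroup P consisting of

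- the maps f ↦ fu, for u ∈ U, and
- the constant maps with value g, for g ∈ U¹.

Each p ∈ P maps U¹ into itself. Moreover there is p′ ∈ Ā such that

$$\pi(fp)=\pi(f)\,p'\qquad\text{for all } f\in U^1,$$

namely right multiplication by π(u) in the first case, and the constant π(g) in the second. Since π is onto, this equation determines p′ uniquely, and p ↦ p′ is a morphism from P onto Ā. ∎

## 3. Proof of Theorem B

**(a)** Let J be the pseudovariety defined by $(xy)^\omega x=(xy)^\omega=y(xy)^\omega$. We show that J is the ceiling of SL. Clearly J ⊆ DA. A band in J satisfies xyx = xy = yxy. Exchanging x and y gives yxy = yx, so the band is commutative. Thus J ∩ B ⊆ SL.

Conversely, let V ⊆ DA be a pseudovariety with V ∩ B ⊆ SL. Let x, y ∈ S ∈ V and put $e=(xy)^\omega$. Since e ∈ Sₑ, Lemma 1 gives exe = eye = e. So {e, ex} and {e, ye} are bands in V, and are therefore commutative. Hence ex = e·ex = ex·e = e and ye = ye·e = e·ye = e. Thus V ⊆ J.

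**(b)** By left–right symmetry, it suffices to treat LZ and K. Note that LZ ⓜ Y consists of bands, since a semigroup with an LZ-morphism onto a band is a union of bands.

We first check that K ⓜ W ⊆ DA. Let β: P → N be a K-morphism with N ∈ DA, and let rzr = r in P. Then β(r) is idempotent by (1), so the idempotent e = zr satisfies β(er) = β(e). By (2), er = e. As re = r, we get r² = rer = re = r. So P, and every quotient of P, lies in DA.

Now let V ⊆ DA be a pseudovariety. We claim that the following are equivalent:

> (i) V ⊆ K ⓜ W;
>
> (ii) every closed semigroup in V lies in W;
>
> (iii) every closed band in V lies in Y;
>
> (iv) V ∩ B ⊆ LZ ⓜ Y.

Lemma 2 gives (i) ⇔ (ii). Applied to V ∩ B and Y, it gives (iii) ⇔ (iv). Since W ∩ B = Y, (ii) implies (iii).

Finally, assume (iii) and let T ∈ V be closed. If A is a band in ⟨T⟩, then Ā is a closed band, and Ā ∈ V by Lemma 3. So Ā ∈ Y, and hence A ∈ Y. This shows that ⟨T⟩ ∩ B ⊆ Y, and (3) gives T ∈ W. Thus (iii) implies (ii).

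The equivalence of (i) and (iv) says that K ⓜ W is the ceiling of LZ ⓜ Y. This proves Theorem B, and with it Theorem A. ∎

## 4. Two by-products

Nothing in this section is needed for Theorem A.

First, Theorem B(b) is not restricted to the levels BRₘ and BLₘ. By the theorem of [8, 10] quoted in Section 1, Y↑ is the ceiling of Y for every pseudovariety Y ⊆ B. Indeed, if V ⊆ DA and V ∩ B ⊆ Y, then (V ∨ Y) ∩ B = Y, so V ⊆ Y↑. We obtain:

**Corollary 4.** *For every pseudovariety Y with SL ⊆ Y ⊆ B, we have (LZ ⓜ Y)↑ = K ⓜ Y↑ and (RZ ⓜ Y)↑ = D ⓜ Y↑.*

Second, the proof gives a single explicit obstruction for each level. Let A₂ be the two-element right zero semigroup. For m ≥ 2, let Aₘ₊₁ be the augmentation of the opposite semigroup $A_m^{\mathrm{op}}$. Each Aₘ is a closed band. Iterated augmentations of this kind are studied in [7].

**Corollary 5.** *For m ≥ 2, a pseudovariety V ⊆ DA is contained in BRₘ↑ if and only if Aₘ ∉ V.*

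*Proof.* By Theorem A and Lemma 2, V ⊈ BRₘ↑ if and only if V has a closed member T outside BLₘ₋₁↑. We use induction on m.

Let m = 2, so that BL₁↑ = J. A closed semigroup outside J is nontrivial, so it has two distinct constant maps, and these form a copy of A₂. Conversely, A₂ is closed and lies outside J.

Let m > 2. By the dual of the induction hypothesis, a semigroup T ∈ V lies outside BLₘ₋₁↑ if and only if $A_{m-1}^{\mathrm{op}}\in\langle T\rangle$. If V has such a closed member T, then Aₘ ∈ V by Lemma 3. Conversely, if Aₘ ∈ V, then T = Aₘ is such a member. ∎
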